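\documentclass{amsart}
\usepackage{amssymb, mathrsfs}

\newcommand{\Cz}[1]{\mathscr{C}_0(#1)}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\snorm}[1]{\|#1\|_\infty}
\newcommand{\real}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\title{Trees and G\^{a}teaux smooth norms: a short proof of Smith's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~J.~Smith proved that if $\Upsilon$ is a tree and $\Cz{\Upsilon}$ has an
equivalent G\^{a}teaux smooth norm, then there is an increasing map from
$\Upsilon$ into a certain linear order $Z$ which has no $Z$-bad points and is
constant on no ever-branching subset. We give a short, self-contained proof.
The value of the map at each point is the list of heights reached by a simple
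greedy procedure.
\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A norm $\norm{\cdot}$ on a real Banach space $X$ is \textit{G\^{a}teaux smooth},
or \textit{G\^{a}teaux}, if for each $x \neq 0$ the derivative of
$\lambda \mapsto \norm{x+\lambda h}$ at $0$ exists for all $h \in X$ and is a
bounded linear functional of $h$. It is \textit{Fr\'{e}chet} if the difference
quotients also converge uniformly for $\norm{h} \leq 1$. The square of a
G\^{a}teaux norm is G\^{a}teaux differentiable everywhere, including the origin.
Renorming theory asks which spaces can be given norms of such kinds; the standard
reference is \cite{dgz}. All norms below are equivalent to the original one.

Many of the decisive examples in this subject come from trees. A \textit{tree} is
a partially ordered set $(\Upsilon,\preccurlyeq)$ in which every set
$(0,t] = \{s \mid s \preccurlyeq t\}$ is well-ordered. We use the usual interval
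notation, with imaginary elements $0$ and $\infty$ below and above all of
$\Upsilon$. Thus $(t,\infty)$ consists of the strict successors of $t$, and
$(0,\infty) = \Upsilon$. We write $t^+$ for the set of immediate successors of
$t$. An \textit{antichain} is a set of pairwise incomparable elements. As usual,
we assume that no non-empty chain has two minimal upper bounds, and give
$\Upsilon$ the coarsest topology making each $(0,t]$ open and closed. This
topology is Hausdorff and the sets $(0,t]$ are compact. The space of continuous
real functions on $\Upsilon$ that vanish at infinity is denoted by
$\Cz{\Upsilon}$, and $\ind{A}$ is the indicator function of a set $A$.

A map $\rho$ from $\Upsilon$ to a linear order is \textit{increasing} if
$\rho(t) \leq \rho(u)$ whenever $t \prec u$, and \textit{strictly increasing} if
these inequalities are strict. The next two notions are due to Haydon.

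\begin{defn}
Let $\rho$ be an increasing map from $\Upsilon$ to a linear order. A point $t$ is
\textit{bad} for $\rho$ if $\rho(u_n) \to \rho(t)$ in the order topology, for some
sequence of distinct points $u_n \in t^+$. A non-empty set $E \subseteq \Upsilon$
is \textit{ever-branching} if every point of $E$ lies strictly below two
incomparable points of $E$.
\end{defn}

\begin{thm}[Haydon \cite{haydon99}]
\label{frechet}
There is a Fr\'{e}chet norm on $\Cz{\Upsilon}$ if and only if some increasing map
$\Upsilon \to \real$ has no bad points and is constant on no ever-branching subset.
\end{thm}

To treat strictly convex dual norms and G\^{a}teaux norms, Smith replaced the real
line by two larger orders.

\begin{defn}[Smith \cite{smith06, smith07}]
The set $Z$ consists of the continuous increasing real sequences
$x = (x_\xi)_{\xi \leq \beta}$, $\beta < \omega_1$, that are strictly increasing
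on $[0,\beta)$. Its strictly increasing members form the subset $Y$. We put
$x < y$ if $y$ strictly extends $x$, or if $y_\xi < x_\xi$ at the first index
$\xi$ where the two sequences differ. A bad point of a $Z$-valued map is called
\textit{$Z$-bad}.
\end{defn}

So $Z \setminus Y$ consists of the sequences whose last term is a repetition of
the one before. It helps to read missing terms as $+\infty$. Then the larger of
two sequences is always the one with the smaller term at the first difference.

\begin{thm}[Smith \cite{smith06}]
\label{dual}
There is a norm on $\Cz{\Upsilon}$ with strictly convex dual norm if and only if
there is a strictly increasing map $\Upsilon \to Y$.
\end{thm}

Our subject is the main result of \cite{smith07}. It is shown there to strengthen
Haydon's theorem \cite{haydon95} that an ever-branching Baire subset of
$\Upsilon$ rules out G\^{a}teaux norms.

\begin{thm}[Smith \cite{smith07}]
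\label{main}
Suppose that $\Cz{\Upsilon}$ admits a G\^{a}teaux norm. Then some increasing map
$\rho : \Upsilon \to Z$ has no $Z$-bad points and is constant on no ever-branching
subset.
\end{thm}

The same construction gives the following extension of a result on $\omega_1$ from
\cite{fhz}.

\begin{cor}[Smith \cite{smith07}]
\label{lattice}
If $\Cz{\Upsilon}$ admits a G\^{a}teaux lattice norm, then there is a strictly
increasing map $\Upsilon \to Y$.
\end{cor}

The only earlier proof of Theorem \ref{main} that we know is the original one. It
builds an $\omega_1$-sequence of partitions of $\Upsilon$ into plateaux, attaches
a function to each plateau, and extracts a $Z$-valued map by following a point
through the partitions. Three kinds of convergence in $Z$ are then examined
separately. One of them may produce $Z$-bad points, which are removed by modifying
the map.

We keep two ideas from earlier work. The $\mu$-functions, and the attainment of
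their infima at bad points and on ever-branching sets (Lemma \ref{attain}), are
Haydon's \cite[Lemma 3.1 and Proposition 3.4]{haydon99}. The idea of raising a
function transfinitely often, each time as far as a norm inequality permits, with
zero increments accounting for $Z \setminus Y$, is Smith's \cite{smith07}. He
traces parts of it to the proof of \cite[Theorem 8.1]{haydon99}.

The simplification comes from two choices. First, we use functions defined on the
whole tree, and raise each one on a set that depends on the function alone. The
heights reached then determine the functions, so no partitions are needed and
monotonicity is almost immediate. Second, we maintain an exact equation between
the height of a function and its $\mu$-value. This one equation starts the
recursion, keeps it bounded, and leads to a single estimate that excludes $Z$-bad
points without any modification of the map.

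Section \ref{proofs} contains the proofs, which rely on none of the results quoted
above. Section \ref{examples} illustrates the construction.

\section{The necessary condition for G\^{a}teaux renormability}
\label{proofs}

Fix a norm on $\Cz{\Upsilon}$, scaled so that
$\snorm{\cdot} \leq \norm{\cdot} \leq M\snorm{\cdot}$ for some $M$. Smoothness is
not needed until Lemma \ref{corner}.

\begin{defn}
For a bounded continuous function $f : \Upsilon \to \real$ and $t \in \Upsilon$, let
\[
\mu(f,t) \;=\; \inf\{\norm{f\ind{(0,t]} + \varphi} \mid
\varphi \in \Cz{\Upsilon} \text{ vanishes outside } (t,\infty)\}.
\]
We call the functions $f\ind{(0,t]} + \varphi$ the \textit{competitors} for
$\mu(f,t)$. We also set $\mu(f,0) = 0$.
\end{defn}

Clearly $\mu(\cdot,t)$ is a seminorm that depends only on the restriction of its
argument to $(0,t]$, and
\begin{equation}
\label{bounds}
|f(t)| \;\leq\; \mu(f,t) \;\leq\; M\snorm{f}.
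\end{equation}
If $t \prec u$ then every competitor for $\mu(f,u)$ is one for $\mu(f,t)$. Hence
$\mu(f,\cdot)$ is increasing. We begin by proving Haydon's attainment lemma in the
form that we need.

\begin{lem}
\label{attain}
Suppose that $t$ is bad for $\mu(f,\cdot)$, or that $t$ belongs to an
ever-branching set $E$ on which $\mu(f,\cdot)$ is constant. Then the infimum
$\mu(f,t)$ is attained.
\end{lem}

\begin{proof}
For a finite non-empty antichain $A \subseteq [t,\infty)$, put
$w_A = |A|^{-1}\sum_{u \in A}\ind{(0,u]}$. Then $fw_A$ is a competitor for
$\mu(f,t)$. Given $c > \max_{u \in A}\mu(f,u)$, choose for each $u \in A$ a
competitor $f\ind{(0,u]} + \varphi_u$ for $\mu(f,u)$ of norm less than $c$. The
functions $\varphi_u$ are disjointly supported and $\snorm{\varphi_u} < c$, so
$\norm{\sum_u \varphi_u} \leq Mc$. The triangle inequality gives
$|A|\,\norm{fw_A} \leq |A|c + Mc$, and therefore
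\begin{equation}
\label{average}
\norm{fw_A} \;\leq\; (1 + M/|A|)\max_{u \in A}\mu(f,u).
\end{equation}

If distinct points $u_n \in t^+$ satisfy $\mu(f,u_n) \to \mu(f,t)$, take
$A_n = \{u_{n+1},\dots,u_{2n}\}$. Then $\snorm{w_{A_n} - \ind{(0,t]}} = 1/n$. In
the ever-branching case, take $A_0 = \{t\}$, and form $A_{n+1}$ by replacing each
point of $A_n$ with two incomparable strict successors in $E$. Then $|A_n| = 2^n$
and $\snorm{w_{A_{n+1}} - w_{A_n}} \leq 2^{-n}$. In both cases $fw_{A_n}$ converges
uniformly. The limit is a competitor for $\mu(f,t)$, and by \eqref{average} its
norm is at most $\mu(f,t)$.
\end{proof}

Next we specify where a bounded continuous function $f$ is to be raised. Let $h_f$
be the indicator function of
\[
U_f \;=\; \bigcup\{(s,\infty) \mid s \in \{0\} \cup \Upsilon
\text{ and } \mu(f,s)^2 \geq \snorm{f}\}.
\]
The set $U_f$ is open, as each $(s,\infty)$ is open. It is also closed, as $(0,v]$
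misses $U_f$ whenever $v \notin U_f$. So $h_f$ is continuous.

\medskip
\noindent\textbf{The construction.}
Fix $t \in \Upsilon$. Starting from $f_0 = 0$ and $x_0 = 0$, we define bounded
continuous functions $f_\xi$ and real numbers $x_\xi$ such that
\begin{gather}
\label{height}
\mu(f_\xi,t)^2 \;=\; f_\xi(t) \;=\; \snorm{f_\xi} \;=\; x_\xi, \\
\label{cauchy}
\snorm{f_\xi - f_\eta} \;\leq\; x_\xi - x_\eta \qquad (\eta \leq \xi).
\end{gather}
Note that \eqref{bounds} and \eqref{height} give $x_\xi^2 \leq x_\xi$, so
$0 \leq x_\xi \leq 1$.

Suppose that $f_\xi$ and $x_\xi$ have been defined. If $t \notin U_{f_\xi}$, we
stop. Otherwise, consider the set of $\lambda \geq 0$ satisfying
\begin{equation}
\label{greedy}
\mu(f_\xi + \lambda h_{f_\xi},t)^2 \;\leq\; x_\xi + \lambda.
\end{equation}
This set is closed and contains $0$. It is bounded because, by \eqref{bounds}, the
left-hand side is at least $(x_\xi + \lambda)^2$. Let $\lambda$ be its largest
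element, and put
\[
x_{\xi+1} \;=\; x_\xi + \lambda, \qquad
f_{\xi+1} \;=\; f_\xi + (x_{\xi+1} - x_\xi)h_{f_\xi}.
\]
By maximality and continuity, equality holds in \eqref{greedy}. Since
$h_{f_\xi}(t) = \snorm{h_{f_\xi}} = 1$, conditions \eqref{height} and
\eqref{cauchy} are preserved. If $\lambda = 0$, we stop after this step.

At a limit ordinal $\xi$, let $x_\xi = \sup_{\eta < \xi}x_\eta$ and let $f_\xi$ be
the uniform limit of $(f_\eta)_{\eta < \xi}$, which exists by \eqref{cauchy}. Both
conditions pass to the limit.

There is no strictly increasing $\omega_1$-sequence of reals, so we stop at a
countable stage. Let $\rho(t)$ be the sequence $(x_\xi)$ obtained. It belongs to
$Z$, and it lies outside $Y$ exactly when we stopped because $\lambda = 0$.

The formula for $f_{\xi+1}$ does not mention $t$, and neither does the limit step.
By induction, this gives the observation on which the proof rests.
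\begin{itemize}
\item[$(*)$] \textit{If $\rho(t)$ and $\rho(u)$ are defined and agree on
$[0,\xi]$, then the constructions at $t$ and at $u$ produce the same function
$f_\xi$.}
\end{itemize}

\begin{lem}
\label{monotone}
If $t \prec u$ then $\rho(t) \leq \rho(u)$, and the inequality is strict if
$\rho(t) \in Y$.
\end{lem}

\begin{proof}
The sequences $x = \rho(t)$ and $y = \rho(u)$ are continuous and start at $0$, so
there is a greatest $\xi$ such that they are defined and agree on $[0,\xi]$. If
this common part ends in a repetition, then $x = y \notin Y$.

Suppose that it does not, and let $f = f_\xi$ be the common function given by
$(*)$. Since $\mu(f,t)^2 = \snorm{f}$ and $t \prec u$, we have $u \in U_f$, so
$y_{\xi+1}$ is defined. If $x_{\xi+1}$ is undefined then $y$ strictly extends $x$.
Otherwise, as $\mu(\cdot,t) \leq \mu(\cdot,u)$, every $\lambda$ that satisfies
\eqref{greedy} at $u$ also satisfies it at $t$. Hence $y_{\xi+1} \leq x_{\xi+1}$,
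and the choice of $\xi$ excludes equality. In both cases $x < y$.
\end{proof}

The next lemma is the only place where smoothness is used.

\begin{lem}
\label{corner}
Suppose that $\norm{\cdot}$ is G\^{a}teaux and $\rho(t) \notin Y$. If $f$ is the
last function constructed at $t$, then the infimum $\mu(f,t)$ is not attained.
\end{lem}

\begin{proof}
Write $h = h_f$ and $a = \snorm{f} = \mu(f,t)^2$. We stopped because the largest
solution of \eqref{greedy} was $0$. Thus $t \in U_f$ and
\[
\mu(f + \lambda h,t)^2 \;\geq\; a + \lambda \qquad (\lambda \geq 0).
\]
As $t \in U_f$, there is a least $s \in \{0\} \cup (0,t)$ with
$\mu(f,s)^2 \geq a$. By minimality, $h$ vanishes on $(0,s]$, so
\[
\mu(f + \lambda h,t)^2 \;\geq\; \mu(f + \lambda h,s)^2 \;=\; \mu(f,s)^2
\;\geq\; a \qquad (\lambda \in \real).
\]
Suppose that some competitor $g$ for $\mu(f,t)$ has $\norm{g}^2 = a$. Since
$g + \lambda h\ind{(0,t]}$ is a competitor for $\mu(f + \lambda h,t)$, we obtain
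\[
\norm{g + \lambda h\ind{(0,t]}}^2 - \norm{g}^2 \;\geq\; \max\{\lambda,0\}
\qquad (\lambda \in \real).
\]
This contradicts the G\^{a}teaux differentiability of $\norm{\cdot}^2$ at $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the construction to a G\^{a}teaux norm. The map $\rho$ is increasing by
Lemma \ref{monotone}. Fix $t \in \Upsilon$ and put $x = \rho(t)$. We must show that
$t$ is not $Z$-bad, and that $t$ lies in no ever-branching set on which $\rho$ is
constant.

First suppose that $x \in Y$, and let $z$ be $x$ followed by the single term $2$.
If $t \prec u$ then $x < \rho(u)$ by Lemma \ref{monotone}. All terms of $\rho(u)$
are at most $1$, so in fact $x < z < \rho(u)$. Both assertions follow.

Now suppose that $x \notin Y$. Let $(f_\xi)$ be the functions constructed at $t$,
let $f$ be the last of them, and let $a = \mu(f,t)^2$ be the last term of $x$. By
Lemma \ref{corner}, the infimum $\mu(f,t)$ is not attained. In particular
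$f \neq 0$, so $a > 0$.

If $\rho$ were constant on an ever-branching set $E$ containing $t$, then $(*)$ and
\eqref{height} would give $\mu(f,u)^2 = a$ for all $u \in E$. This contradicts
Lemma \ref{attain}.

Finally, suppose that $\rho(u_n) \to x$ for distinct points $u_n \in t^+$, and let
$0 < \varepsilon < a$. As $x$ is continuous and starts at $0$, its first term
exceeding $a - \varepsilon$ has a successor index $\gamma + 1$. Let $z$ be
$(x_\xi)_{\xi \leq \gamma}$ followed by the term $a - \varepsilon$. Then $z \in Z$
and $x < z$. So for all large $n$, the sequence $y = \rho(u_n)$ satisfies
$x \leq y < z$. This forces $y$ to agree with $x$ on $[0,\gamma]$, and
\[
a - \varepsilon \;\leq\; y_{\gamma+1} \;\leq\; x_{\gamma+1} \;\leq\; a.
\]
By $(*)$, the function constructed at $u_n$ at stage $\gamma + 1$ is
$g = f_\gamma + (y_{\gamma+1} - x_\gamma)h_{f_\gamma}$. Using \eqref{cauchy},
\[
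\snorm{f - g} \;\leq\; \snorm{f - f_{\gamma+1}} + \snorm{f_{\gamma+1} - g}
\;\leq\; (a - x_{\gamma+1}) + (x_{\gamma+1} - y_{\gamma+1}) \;\leq\; \varepsilon.
\]
Also $\mu(g,u_n)^2 = y_{\gamma+1} \leq \mu(f,t)^2$, by \eqref{height} at $u_n$.
Hence, for all large $n$,
\[
\mu(f,t) \;\leq\; \mu(f,u_n) \;\leq\; \mu(g,u_n) + M\varepsilon
\;\leq\; \mu(f,t) + M\varepsilon.
\]
As $\varepsilon$ was arbitrary, $t$ is bad for $\mu(f,\cdot)$. This again
contradicts Lemma \ref{attain}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
For a lattice norm, every infimum $\mu(f,t)$ is attained at $\varphi = 0$. So
$\rho$ takes its values in $Y$ by Lemma \ref{corner}, and it is strictly increasing
by Lemma \ref{monotone}.
\end{proof}

\section{Examples}
\label{examples}

The construction makes sense for any norm, and for weighted supremum norms it can
be carried out by hand.

\begin{example}
Let $p : \Upsilon \to [1,2]$ be increasing and put $\norm{g} = \sup_s p(s)|g(s)|$.
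Then $\mu(f,t) = \sup_{s \preccurlyeq t}p(s)|f(s)|$. Since $U_0 = \Upsilon$, the
first step at $t$ produces the constant function $f_1$ with value
$x_1 = p(t)^{-2}$. We have $t \in U_{f_1}$ exactly when $p(s) = p(t)$ for some
$s \in (0,t)$. If there is no such $s$, then $\rho(t) = (0,x_1)$. If there is one,
then \eqref{greedy} reads $p(t)^2(x_1 + \lambda)^2 \leq x_1 + \lambda$, which forces
$\lambda = 0$ and $\rho(t) = (0,x_1,x_1)$. In that case $\mu(f_1,t)$ is attained,
and the proof of Lemma \ref{corner} exhibits a point where the norm is not smooth.
\end{example}

Repeated terms also occur for smooth norms.

\begin{example}
Theorem \ref{frechet}, applied to a constant map, shows that $\Cz{\omega_1}$ has a
Fr\'{e}chet norm. By a theorem of Talagrand (see \cite[Theorem VII.5.2]{dgz}), this
space has no norm with strictly convex dual. By Theorem \ref{dual} and Lemma
\ref{monotone}, the map $\rho$ built from any norm on $\Cz{\omega_1}$ must
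therefore take a value in $Z \setminus Y$.
\end{example}

\end{document}
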